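\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rCH}{\overline{\mathrm{CH}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
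\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\mot}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\mathrm{\acute{e}t}}

\title[Zero-cycles on Peskine sixfolds]{Zero-cycles on Peskine sixfolds with associated K3 surfaces and cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Peskine sixfold with an associated K3 surface, of any degree, has an integral decomposition of the diagonal. The same holds for every smooth special Peskine sixfold whose discriminant is not divisible by $4$. We also prove that a smooth Peskine sixfold with an associated cubic fourfold has such a decomposition if and only if the cubic does. Both results come from a trace formula for the action of correspondences on zero-cycles.
\end{abstract}

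\maketitle

\section{Introduction}

A central question about Fano varieties of K3 type is how much of their birational geometry is determined by their Hodge structure. We study this question for Peskine sixfolds. Let $V_{10}$ be a complex vector space of dimension $10$. A trivector $\sigma\in\bigwedge^3V_{10}^\vee$ determines the Peskine variety
\[
X=X_1^\sigma=\{[V_1]\in\bP(V_{10})\;|\;\mathrm{rank}\,\sigma(V_1,-,-)\le6\}
\]
and the Debarre--Voisin variety
\[
F=X_6^\sigma=\{[V_6]\in\Gr(6,V_{10})\;|\;\sigma|_{V_6}=0\}.
\]
For general $\sigma$ these are a Fano sixfold and a hyperk\"ahler fourfold \cite{DV}, and they share an integral Hodge structure of K3 type \cite{BS}.

The model for the question is the cubic fourfold. Cubics with an associated K3 surface were long expected to be rational \cite{Has,Kuz}, but according to the recent preprint \cite{OAI} this fails in large discriminant. One consequence of rationality does hold in all of these discriminants. A smooth projective complex variety $Z$ is \emph{universally $\CH_0$-trivial} if, for every field $L\supset\bC$, the group $A_0(Z_L)$ of zero-cycle classes of degree zero vanishes. Equivalently \cite{ACTP}, $Z$ has an \emph{integral decomposition of the diagonal}
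\begin{equation}\label{eq:dec}
\Delta_Z=Z\times z+\Gamma\quad\text{in }\CH^{\dim Z}(Z\times Z),
\end{equation}
where $z$ is a point and $\Gamma$ is supported on $D\times Z$ for a closed subset $D\subsetneq Z$. Stably rational varieties have this property, and its failure is the principal known obstruction to stable rationality. Voisin proved that it holds for special cubic fourfolds of discriminant not divisible by $4$, and so for all cubics with an associated K3 surface \cite{Voi17}.

Brooke, Flapan, Frei and Marquand \cite{BFFM} studied the divisors $\calP_d$ of special trivectors of discriminant $d$. They found the values of $d$ for which $\sigma$ has an associated K3 surface or cubic fourfold, and suggested that these associations should be reflected in the birational geometry of $X$. Benedetti--Faenzi proved that the general member of $\calP_{22}$ is rational \cite{BF}, and Ohmiya proved their conjectural rationality criterion on an open subset of $\calP_{24}$ \cite{Ohm}. Along those two divisors $X$ is singular. Our first theorem treats smooth Peskine sixfolds, in infinitely many discriminants at once.

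\begin{theorem}\label{main thm 1}
Let $X=X_1^\sigma$ be a smooth Peskine sixfold. Then:
\begin{enumerate}
\item $2A_0(X_L)=0$ for every field $L\supset\bC$, and
\item if $X$ is special of discriminant $d$ with $4\nmid d$, then $X$ is universally $\CH_0$-trivial.
\end{enumerate}
In particular, $X$ is universally $\CH_0$-trivial whenever $\sigma$ has an associated K3 surface.
\end{theorem}

Part (2) applies to $d=30,46,50,54,62,66,\dots$, so universally $\CH_0$-trivial Peskine sixfolds are Zariski dense in moduli. We also show that any smooth Peskine sixfold has a decomposition \eqref{eq:dec} as soon as it has one in integral cohomology; see Proposition~\ref{prop:criterion}.

Many discriminants with an associated cubic fourfold, such as $32$, $44$, $68$ and $96$, are divisible by $4$. The cubic is constructed from $\sigma$ in \cite{BFFM} when $d=24$, but in general it is defined only through its periods. We nevertheless obtain the following comparison in every discriminant.

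\begin{theorem}\label{main thm 2}
Let $X=X_1^\sigma$ be a smooth Peskine sixfold, and let $Y$ be a smooth cubic fourfold associated to $\sigma$. Then $X$ is universally $\CH_0$-trivial if and only if $Y$ is.
\end{theorem}

Suppose one member of such a pair had no decomposition of the diagonal. By specialization \cite{Voi15a}, neither the very general Peskine sixfold nor the very general cubic fourfold would then be stably rational. We do not decide whether such a pair exists, nor whether the sixfolds in Theorem~\ref{main thm 1}(2) are stably rational.

Voisin's proof for cubics uses the Hilbert square and the third intersection point of a secant line. We keep the Hilbert square, but work on the Pl\"ucker hyperplane section $W\subset\Gr(3,V_{10})$ defined by $\sigma$. In place of the secant construction, we lift the Fujiki relation of $F$ to an identity of integral cycles on $W^{[2]}\times W\times W$. It implies that a symmetric self-correspondence of $W$ acts on $A_0(X_L)$ as multiplication by half its trace. To prove the identity, we stratify a universal family. This technique is due to Voisin \cite{Voi15b} and Fu--Laterveer--Vial \cite{FLV}, and was applied to $W$ with rational coefficients in \cite{Voi15b,Lat19}.

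\subsection*{Outline}
Section~\ref{sec:prelims} translates questions about zero-cycles on $X$ into questions about cycles on $W$. Section~\ref{sec:trace} establishes the trace formula. In Section~\ref{sec:K3} we deduce Theorem~\ref{main thm 1} and give a criterion for universal $\CH_0$-triviality. In Section~\ref{sec:cubic} we use that criterion to prove Theorem~\ref{main thm 2}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $X=X_1^\sigma$ is smooth of dimension $6$. It is Fano, hence rationally connected. We put $G=\Gr(3,V_{10})$ and
\[
W=X_3^\sigma=\{[A]\in G\;|\;\sigma|_A=0\},
\]
a variety of dimension $20$. Chow groups and motives have integer coefficients.

\subsection{Chow groups over field extensions}
For a smooth projective complex variety $Z$ and a field $L\supset\bC$, set
\[
\rCH^j(Z_L)=\mathrm{coker}\big(\CH^j(Z)\to\CH^j(Z_L)\big).
\]
Correspondences defined over $\bC$ act on these groups, and product cycles $u\times u'$ act as zero. If $Z$ is rationally connected, then $\rCH^{\dim Z}(Z_L)\cong A_0(Z_L)$. The next lemma is a standard consequence of the Merkurjev--Suslin theorem.

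\begin{lemma}\label{lem:codim two}
Let $Z$ be rationally connected, with $H^*(Z,\bZ)$ torsion free and concentrated in even degrees. For $j\le2$, the map $\CH^j(Z)\to H^{2j}(Z,\bZ)$ is injective and $\rCH^j(Z_L)=0$.
\end{lemma}

\begin{proof}
The case $j\le1$ is clear. Let $j=2$. We may assume $L$ is finitely generated over $\bC$, so that $\overline L$ is abstractly isomorphic to $\bC$. Since $b_3(Z)=0$, homologically trivial cycles of codimension $2$ on $Z$ and on $Z_{\overline L}$ are rationally trivial \cite[Theorem 1]{BlS}. This gives injectivity, and also $\CH^2(Z_{\overline L})=\CH^2(Z)$. The kernel of $\CH^2(Z_L)\to\CH^2(Z_{\overline L})$ is torsion, so it remains to show that $\CH^2(Z_L)$ is torsion free.

This group injects into $H^4_{\et}(Z_L,\bZ(2))$ by \cite[Theorem 1.1]{Kah}. An $n$-torsion class $c$ is therefore the Bockstein of an element of
\[
H^3_{\et}(Z_L,\mu_n^{\otimes2})=H^3_{\et}(L,\mu_n^{\otimes2})\oplus\big(\mathrm{Pic}(Z)\otimes L^\times/n\big),
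\]
where we used the K\"unneth formula. The second summand lifts to $H^3_{\et}(Z_L,\bZ(2))$, so its Bockstein vanishes. Thus $c$ is pulled back from $\mathrm{Spec}\,L$. Its restriction to a rational point lies in $\CH^2(\mathrm{Spec}\,L)=0$, so $c=0$.
\end{proof}

\subsection{The cohomology of $W$ and $F$}
Let $\calU$ be the tautological bundle of rank $6$ on $F$, and let $H=c_1(\calU^\vee)$. The Grassmann bundle $I=\Gr(3,\calU)$ comes with maps
\[
F\overset{p}\longleftarrow I\overset{f}\longrightarrow W.
\]
Put $a=p_*f^*$, and let $\Lambda\subset H^{20}(W,\bZ)$ be the kernel of the pushforward to $G$.

\begin{theorem}[{\cite{DV}, \cite[Theorem 1.1, Corollary 1.2]{BS}}]\label{thm:BS}
If $X$ is smooth of dimension $6$, then $W$ is smooth. For every trivector such that $W$ is smooth of dimension $20$:
\begin{enumerate}
\item $F$ is a hyperk\"ahler fourfold of K3$^{[2]}$-type, and $H$ has square $22$ and divisibility $2$ for the Beauville--Bogomolov form $q$;
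\item $a$ restricts to a Hodge isometry from $\Lambda$ onto $(H^\perp,-q)$;
\item $W$ satisfies the integral Hodge conjecture.
\end{enumerate}
\end{theorem}

In particular, $\Lambda$ is even of rank $22$ and discriminant $11$. As on any fourfold of K3$^{[2]}$-type (see \cite{OG}), we have $H^4(F,\bQ)=\mathrm{Sym}^2H^2(F,\bQ)$, and the Fujiki relations hold:
\begin{equation}\label{eq:fujiki}
\begin{aligned}
\int_Fx_1x_2x_3x_4&=q(x_1,x_2)q(x_3,x_4)+q(x_1,x_3)q(x_2,x_4)+q(x_1,x_4)q(x_2,x_3),\\
\int_Fc_2(F)\,x_1x_2&=30\,q(x_1,x_2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:four}
Let $(x_i)$ and $(x_i^\vee)$ be $q$-dual bases of $H^\perp\otimes\bQ$. Then
\[
\sum_ix_ix_i^\vee=\frac4{33}\big(34H^2-55c_2(\calU)\big)\quad\text{in }H^4(F,\bQ).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fujiki}, the class $\sum x_ix_i^\vee+\frac1{22}H^2$ pairs with a product $xy$ to give $25\,q(x,y)$. It therefore equals $\frac56c_2(F)$. Write $c_2=c_2(\calU)$. On $F$ we have $\ch_2(T_{\Gr(6,V_{10})})=2c_2$, and the normal bundle has $\ch_2(\bigwedge^3\calU^\vee)=5H^2-6c_2$. Hence $c_2(F)=-\ch_2(T_F)=5H^2-8c_2$, and the formula follows.
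\end{proof}

\subsection{The Chow groups of $W$ and $X$}
The geometry behind the next proposition is due to Bernardara--Fatighenti--Manivel \cite{BFM}; see also \cite{Lat20}. We index Tate twists so that $\CH^j(\mot(Z)(i))=\CH^{j-i}(Z)$.

\begin{proposition}\label{prop:motive}
There is an isomorphism of Chow motives
\begin{equation}\label{eq:motive}
\mot(W\times\bP^2\times\bP^1)\cong\mot(X)(8)\oplus\mot(X)(9)\oplus(\text{Tate motives}).
\end{equation}
Consequently, for every field $L\supset\bC$:
\begin{enumerate}
\item $\rCH^{12}(W_L)\cong A_0(X_L)$;
\item $\rCH^j(W_L)=0$ for $j\le10$;
\item the restriction $\CH^j(G)\to\CH^j(W)$ is surjective for $j\le9$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C\subset\Gr(2,V_{10})$ be the scheme defined by $\sigma(V_2,V_2,-)=0$, the zero locus of a section of a bundle of rank $8$. On $\bP(V_{10})$, the trivector gives a skew-symmetric map between bundles of rank $9$, whose Pfaffians define $X$. Since $X$ has codimension $3$, the cokernel is a twist of the ideal sheaf of $X$ \cite{BE}. Since $X$ is smooth, the projectivization of this cokernel is $\mathrm{Bl}_X\bP(V_{10})$. On the other hand, this projectivization is the subscheme of $\mathrm{Fl}(1,2;V_{10})$ defined by $\sigma(V_1,V_2,-)=0$, which is a $\bP^1$-bundle over $C$. So $C$ is smooth of dimension $8$, and
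\[
\mot(C\times\bP^1)\cong\mot(\bP^9)\oplus\mot(X)(1)\oplus\mot(X)(2).
\]
The divisor defined by $\sigma$ in $\mathrm{Fl}(2,3;V_{10})$ is a $\bP^2$-bundle over $W$. Its fibers over $\Gr(2,V_{10})$ are $\bP^7$ along $C$ and $\bP^6$ elsewhere. The Cayley trick for integral motives \cite[Section 3.1]{Jia} gives
\[
\mot(W\times\bP^2)\cong\mot(\Gr(2,V_{10})\times\bP^6)\oplus\mot(C)(7).
\]
Together these prove \eqref{eq:motive}.

Applying $\rCH^{16}$ to \eqref{eq:motive} shows that $\rCH^j(W_L)=0$ for $13\le j\le16$. Applying $\rCH^{15}$ then gives (1). By the Lefschetz theorem and Poincar\'e duality, $H^*(W,\bZ)$ is torsion free and concentrated in even degrees. By \eqref{eq:motive} the same holds for $X$, so Lemma~\ref{lem:codim two} applies to $X$. This gives (2), and shows that $\CH^j(W)$ injects into cohomology for $j\le10$. Now (3) follows from the Lefschetz theorem.
\end{proof}

\section{A trace formula}\label{sec:trace}

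Let $\tau:\widetilde W\to W\times W$ be the blow-up of the diagonal $\Delta$, and let $\rho:\widetilde W\to W^{[2]}$ be the double cover of the Hilbert square. Let $(\alpha_i)$ be a basis of $\Lambda$, with dual basis $(\alpha_i^\vee)$ of $\Lambda\otimes\bQ$.

\begin{definition}
A class $\eps\in\CH^{20}(W\times W)$ is \textbf{symmetric} if $\eps=\tau_*\rho^*\eps'$ for some $\eps'\in\CH^{20}(W^{[2]})$. It is \textbf{negligible} if it is a sum of products $u\times u'$, each having at least one factor restricted from $G$. The \textbf{trace} of $\eps$ is
\[
\tr(\eps)=\sum_i\int_{W\times W}\eps\cdot(\alpha_i\otimes\alpha_i^\vee).
\]
\end{definition}

Since $\Lambda$ has odd discriminant, traces lie in the localization $\bZ_{(2)}$. We have $\tr(\Delta)=22$. Negligible classes pair to zero with $\Lambda\otimes\Lambda$ and act as zero on $\rCH^{12}(W_L)$. The goal of this section is the following.

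\begin{proposition}\label{prop:trace}
Let $L\supset\bC$ be a field.
\begin{enumerate}
\item The group $\rCH^{12}(W_L)$ is killed by $2$.
\item If $\eps$ is symmetric, then $\tr(\eps)\in2\bZ_{(2)}$, and $\eps$ acts on $\rCH^{12}(W_L)$ as multiplication by $\tr(\eps)/2$.
\end{enumerate}
\end{proposition}

\subsection{Generically defined cycles}
Let $B\subset\bigwedge^3V_{10}^\vee$ be the open set, of dimension $120$, parametrizing smooth hyperplane sections of $G$. Let $\calW\to B$ be the universal family, with relative Hilbert square $\calW^{[2]}$ and double cover $\widetilde\calW\to\calW^{[2]}$. A class on a product of copies of $W$ and $W^{[2]}$ is \emph{generically defined} if it is the restriction of an integral Chow class on the corresponding fiber product over $B$. We will repeatedly use that $\CH_*(K\times G)=\CH_*(K)\otimes\CH_*(G)$ for any variety $K$, because $G$ is cellular.

\begin{lemma}\label{lem:two factors}
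A generically defined class in $\CH^{20}(W\times W)$ is the sum of a multiple of $\Delta$ and a negligible class.
\end{lemma}

\begin{proof}
The complement of the relative diagonal in $\calW\times_B\calW$ is open in a vector bundle over the complement of the diagonal in $G\times G$. There, every class is pulled back from $G\times G$. The relative diagonal is irreducible of codimension $20$, so the claim follows from the localization sequence.
\end{proof}

We need a similar statement on $W^{[2]}\times W\times W$, and begin with a dimension count. Put $\mathbf G=G^{[2]}\times G\times G$. For $(\xi,A,A')\in\mathbf G$, let $\ell\subset\bP(\bigwedge^3V_{10})$ be the line spanned by $\xi$. When $A\ne A'$, let $\ell'$ be the line through $A$ and $A'$. Since $G$ is cut out by quadrics, a line meeting $G$ in length at least $3$ lies in $G$. The lines in $G$ are parametrized by $\mathrm{Fl}(2,4;V_{10})$, of dimension $28$, and those through a given point by $\bP^2\times\bP^6$.

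\begin{lemma}\label{lem:dimension}
The locus in $\mathbf G$ where $A\ne A'$, and where $\ell$ and $\ell'$ are distinct and meet at a point $x\notin\xi\cup\{A,A'\}$, has dimension at most $42$.
\end{lemma}

\begin{proof}
If $x\in G$, then both lines lie in $G$. These configurations have dimension $21+8+8+4=41$.

Suppose $x\notin G$, and let $U\subset V_{10}$ be the smallest subspace with $x\in\bP(\bigwedge^3U)$. Then $U$ has dimension $6$ or $5$, according as $A\cap A'$ has dimension $0$ or $1$.

Suppose $\dim U=6$. Every subscheme of length $2$ in $G$ lies in $\Gr(3,U')$ for some $6$-dimensional $U'$, and for $\xi$ we must have $U'=U$. The point $x$ lies in the open orbit of $\bP(\bigwedge^3U)$. Such a point lies on exactly one secant line of $\Gr(3,U)$ and on no tangent line \cite{Don}. This forces $\ell=\ell'$, which is excluded.

So $\dim U=5$, and $x=[v\wedge\omega]$ with $\omega\in\bigwedge^2(V_{10}/v)$ of rank $4$. These points form one $\mathrm{GL}(V_{10})$-orbit, of dimension $9+25=34$. If $\ell$ contains such a point, then $\xi$ is either a pair of subspaces with $1$-dimensional intersection ($37$ parameters) or a tangent direction of rank $2$ ($36$ parameters). Hence the pairs $(\xi,x)$ with $x\in\ell$ form a variety of dimension $38$. By homogeneity, each $x$ lies on a $4$-dimensional family of lines $\ell$, and likewise of lines $\ell'$. The total dimension is at most $34+4+4=42$.
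\end{proof}

A class $\Theta\in\CH_{40}(W^{[2]}\times W\times W)$ defines a map $\Theta_*:\CH^{20}(W^{[2]})\to\CH^{20}(W\times W)$.

\begin{lemma}\label{lem:four factors}
If $\Theta$ is generically defined, there is an integer $n$ such that for every $\eps'\in\CH^{20}(W^{[2]})$,
\[
\Theta_*\eps'=n\,\tau_*\rho^*\eps'+k\Delta+\nu
\]
for some $k\in\bZ$ and some negligible $\nu$. With the same $n$, the analogous statement holds in rational cohomology for every $\eps'\in H^{40}(W^{[2]},\bQ)$.
\end{lemma}

\begin{proof}
The class $\Theta$ comes from $\CH_{160}(\calZ)$, where $\calZ=\calW^{[2]}\times_B\calW\times_B\calW\subset\mathbf G\times B$. Partition $\mathbf G$ into the following loci:
\begin{itemize}
\item[$P_1$:] $\xi$, $A$, $A'$ span a $\bP^3$;
\item[$P_2$:] $A\ne A'$, neither lies on $\ell$, and $\ell'$ meets $\ell$ at a point outside $\xi$;
\item[$P_3$:] $A\ne A'$, neither lies on $\ell$, and $\ell'$ meets $\ell$ at a point of $\xi$;
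\item[$P_4$:] exactly one of $A$, $A'$ lies on $\ell$;
\item[$P_5$:] $A\ne A'$, and both lie on $\ell$;
\item[$P_6$:] $A=A'$.
\end{itemize}
Each union $P_i\cup\dots\cup P_6$ is closed. Let $\calZ_i\subset\calZ$ be the preimage of $P_i$. For $i=1,\dots,5$, a point of $P_i$ imposes $r_i=4,3,3,3,2$ linear conditions on the trivector. So $\calZ_i$ is open in a vector bundle of rank $120-r_i$ over $P_i$, and $\CH_{160}(\calZ_i)$ is generated by pullbacks from $\CH_{40+r_i}(P_i)$.

For each $i$ we give classes, supported over $P_i\cup\dots\cup P_6$, whose restrictions generate $\CH_{160}(\calZ_i)$. By localization these generate $\CH_{160}(\calZ)$, so it suffices to prove the lemma for them. Each verification works equally in Chow groups and in cohomology.

\medskip\noindent\textbf{Case 1.} Take the pullbacks of product classes on $G^{[2]}\times G\times G$. For these, $\Theta_*\eps'$ is negligible.

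\medskip\noindent\textbf{Case 2.} By Lemma~\ref{lem:dimension}, $\CH_{43}(P_2)=0$.

\medskip\noindent\textbf{Case 3.} Here $\ell'$ contains three points of $G$, so $\ell'\subset G$. Let $Q$ be the smooth projective variety of tuples $(\ell',x,A,A')$, where $\ell'$ is a line in $G$ and $x,A,A'\in\ell'$. It has dimension $31$. Let $\widetilde G=\{(x,\xi)\;|\;x\in\xi\}$ be the blow-up of the diagonal of $G\times G$. Then $P_3$ is identified with an open subset of $Q\times_G\widetilde G$, and the rest of $Q\times_G\widetilde G$ maps to $P_4\cup P_5\cup P_6$. The variety $Q\times_G\widetilde G$ is the blow-up of $Q\times G$ along the graph of $x$. Its Chow group is therefore generated by products $\gamma\cdot\delta$ with $\gamma\in\CH^*(Q)$ and $\delta\in\CH^*(\widetilde G)$.

Let $\calQ\subset Q\times B$ be the locus where the trivector vanishes on $\ell'$. It has dimension $31+118=149$. We take the pushforwards to $\calZ$ of the classes $\gamma\cdot\delta$ on $\calQ\times_\calW\widetilde\calW$.

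Push $\gamma$ forward from $\calQ$ to $\calW\times_B\calW\times_B\calW$ by $(x,A,A')$, and restrict to the fiber over $\sigma$. This gives a generically defined class $\gamma_\sigma$ on $W^3$ of dimension at most $29$, which we view as a correspondence from $W$ to $W\times W$. By flat base change and the projection formula,
\[
\Theta_*\eps'=(\gamma_\sigma)_*y,\qquad y=\pr_{1*}(\delta\cdot\rho^*\eps'),
\]
where $\pr_1:\widetilde W\to W$ is the first projection. Since $\Theta_*\eps'$ has dimension $20$, the class $y$ has codimension at most $9$. By Proposition~\ref{prop:motive}(3), or by the Lefschetz theorem in the cohomological case, $y$ is restricted from $G$. So $(\gamma_\sigma)_*y$ is a combination of generically defined classes, and Lemma~\ref{lem:two factors} applies.

\medskip\noindent\textbf{Case 4.} By symmetry, consider the part of $P_4$ where $A\in\ell$. It is open in $K\times G$, where $K=\{(\xi,A)\;|\;A\in\ell\}$. Its Chow group is generated by products $\kappa\times c$ with $\kappa\in\CH_*(K)$ and $c\in\CH^*(G)$. The preimage of $K$ in $\calW^{[2]}\times_B\calW$ is open in a vector bundle over $K$. Pull $\kappa$ back to it, and take the product over $B$ with $c|_\calW$. Then $\Theta_*\eps'$ has the form $u\times c|_W$, which is negligible.

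\medskip\noindent\textbf{Case 5.} The part of $P_5$ where $\ell\subset G$ has dimension $28+4=32$. On the rest, $\xi=\{A,A'\}$, and this locus is irreducible of dimension $42$. So $\CH_{42}(P_5)$ has one generator. The corresponding $\Theta$ is the image of $(\rho,\tau):\widetilde W\to W^{[2]}\times W\times W$, and $\Theta_*\eps'=\tau_*\rho^*\eps'$.

\medskip\noindent\textbf{Case 6.} Take all classes supported on $\calZ_6$. Then $\Theta_*\eps'$ is supported on the diagonal, so it is a multiple of $\Delta$.
\end{proof}

\subsection{The Fujiki relation as an identity of cycles}
For $z\in\CH^2(F)$, let $\Gamma_z\in\CH^{20}(W\times W)$ be obtained by pulling $z$ back to $I\times_FI$ and pushing forward by $f\times f$. Then
\begin{equation}\label{eq:gamma}
\int_{W\times W}\Gamma_z\cdot(\alpha\otimes\beta)=\int_Fz\,a(\alpha)\,a(\beta)\qquad\text{for }\alpha,\beta\in\Lambda.
\end{equation}
The action of $\Gamma_z$ on $y\in\CH^{12}(W_L)$ factors through $z\cdot p_*f^*y\in\CH^5(F_L)=0$. Hence $\Gamma_z$ acts as zero on $\rCH^{12}(W_L)$.

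\begin{proof}[Proof of Proposition~\ref{prop:trace}]
(1) The classes $\Gamma_{H^2}$ and $\Gamma_{c_2(F)}$ are generically defined. By Lemma~\ref{lem:two factors}, \eqref{eq:gamma} and \eqref{eq:fujiki}, they equal $-22\Delta$ and $-30\Delta$ up to negligible classes. So $\rCH^{12}(W_L)$ is killed by $22$ and by $30$.

(2) Let $I^{[2]}$ be the relative Hilbert square of $p:I\to F$, with maps $p^{[2]}:I^{[2]}\to F$ and $f^{[2]}:I^{[2]}\to W^{[2]}$. The variety $I^{[2]}\times_FI\times_FI$ has dimension $4+18+9+9=40$. Let $\Theta$ be its pushforward to $W^{[2]}\times W\times W$. By Theorem~\ref{thm:BS}, this construction can be made in a smooth family over $B$, so $\Theta$ is generically defined. Moreover,
\[
\Theta_*\eps'=\Gamma_z,\qquad z=p^{[2]}_*f^{[2]*}\eps'.
\]

We first find the integer $n$ of Lemma~\ref{lem:four factors}. Take $0\ne\alpha\in\Lambda$ and $\eps'=\frac12\rho_*\tau^*(\alpha\otimes\alpha)$. Then $\tau_*\rho^*\eps'=\alpha\otimes\alpha$ and $z=\frac12a(\alpha)^2$. By \eqref{eq:gamma} and \eqref{eq:fujiki}, for $\beta,\beta'\in\Lambda$ we have
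\[
\int_{W\times W}\Gamma_z\cdot(\beta\otimes\beta')=(\alpha\cdot\beta)(\alpha\cdot\beta')+\tfrac12(\alpha\cdot\alpha)(\beta\cdot\beta').
\]
The forms $(\alpha\cdot\beta)(\alpha\cdot\beta')$ and $\beta\cdot\beta'$ are linearly independent, so $n=1$.

Now let $\eps$ be any symmetric class. Lemma~\ref{lem:four factors} gives an equality
\[
\Gamma_z=\eps+k\Delta+\nu\quad\text{in }\CH^{20}(W\times W),
\]
with $z\in\CH^2(F)$, $k\in\bZ$ and $\nu$ negligible. Hence $\eps$ acts on $\rCH^{12}(W_L)$ as $-k$. Taking traces and using Lemma~\ref{lem:four}, we get
\[
\tr(\eps)+22k=-\frac4{33}\int_Fz\cdot\big(34H^2-55c_2(\calU)\big)\in4\bZ_{(2)}.
\]
So $\tr(\eps)$ is even and $\tr(\eps)/2\equiv-k\bmod2$. By (1), this proves (2).
\end{proof}

The next lemma, a variant of \cite[Section 2]{Voi17}, supplies symmetric classes.

\begin{lemma}\label{lem:norm}
Let $Z$ be a smooth projective variety, and let $g\in\CH^j(W\times Z)$ be such that $g^t\circ g$ has codimension $20$. Then $g^t\circ g$ is symmetric.
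\end{lemma}

\begin{proof}
The cycle $g\times g$ on $(W\times Z)^2$ is invariant under the exchange of factors, so it defines a class in the $\bZ/2$-equivariant Chow group \cite{EG}. Pulling back to $W\times W\times Z$ and pushing forward, we lift $g^t\circ g$ to an equivariant class on $W\times W$. The action is free away from $\Delta$, so there this class is pulled back from the quotient, an open subset of $W^{[2]}$. Hence $g^t\circ g$ differs from a symmetric class by a multiple of $\Delta$. Finally, the exceptional divisor of $\tau$ is $\rho^*\delta$ for a divisor class $\delta$ on $W^{[2]}$, so $\Delta=-\tau_*\rho^*\delta^{20}$ is symmetric.
\end{proof}

\section{Special Peskine sixfolds}\label{sec:K3}

\subsection{Associated K3 surfaces}
Following \cite{BFFM}, $X$ is \emph{special of discriminant $d$} if there is a saturated lattice $N_d\subset\mathrm{NS}(F)$ of rank $2$, containing $H$, such that $N_d^\perp\subset H^2(F,\bZ)$ has discriminant $d$. A polarized K3 surface is \emph{associated} to $\sigma$ if its primitive cohomology is Hodge isometric to such a lattice $N_d^\perp$. This can happen only when $4\nmid d$ \cite[Theorem 1.1 and Section 4.1]{BFFM}.

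\begin{proof}[Proof of Theorem~\ref{main thm 1}]
Part (1) follows from Propositions~\ref{prop:motive}(1) and~\ref{prop:trace}(1).

For (2), let $w\in\Lambda$ be the Hodge class such that $a(w)$ generates $N_d\cap H^\perp$. Its divisibility $s$ in $\Lambda$ is $1$ or $11$, and the discriminant of $w^\perp\subset\Lambda$ is $d=11w^2/s^2$. Since $\Lambda$ is even and $4\nmid d$, we get $w^2\equiv2\bmod4$.

By Theorem~\ref{thm:BS}(3), $w$ is the class of a cycle $\Sigma\in\CH^{10}(W)$. The class $\Sigma\times\Sigma$ is symmetric, by Lemma~\ref{lem:norm} with $Z$ a point, and its trace is $w^2$. By Proposition~\ref{prop:trace}, it acts as the identity on $\rCH^{12}(W_L)$. Being a product cycle, it also acts as zero. Hence $A_0(X_L)\cong\rCH^{12}(W_L)=0$ for every $L$.
\end{proof}

\subsection{A criterion in terms of surfaces}
For the rest of the paper, $Y$ is a smooth cubic fourfold, and $Z$ is either $W$ or $Y$. We write $\dim Z=2k$. Both varieties satisfy the integral Hodge conjecture (see \cite{Voi07} for $Y$), and their cohomology outside degree $2k$ consists of Hodge classes.

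Let $T(Z)\subset H^{2k}(Z,\bZ)$ be the orthogonal complement of the Hodge classes. We often use that a morphism of Hodge structures from $T(Z)$ to a space of Hodge classes is zero. In particular, $T(Z)$ is killed by cup product with algebraic classes of positive degree.

\begin{definition}
We say that $Z$ satisfies \textbf{condition $(*)$} if there are a smooth projective surface $S$, possibly disconnected, cycles $g,g'\in\CH^{k+1}(Z\times S)$, and an odd integer $m$ such that
\[
\int_Sg_*\alpha\cdot g'_*\beta=m\,(\alpha\cdot\beta)\qquad\text{for all }\alpha,\beta\in T(Z).
\]
\end{definition}

For cubic fourfolds, the next proposition is essentially due to Voisin \cite{Voi17}, whose argument we follow for (b)$\Rightarrow$(c).

\begin{proposition}\label{prop:criterion}
Let $(Z_0,Z)$ be either $(X,W)$ or $(Y,Y)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $Z_0$ is universally $\CH_0$-trivial;
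\item[(b)] $Z_0$ has a decomposition \eqref{eq:dec} in $H^*(Z_0\times Z_0,\bZ)$;
\item[(c)] $Z$ satisfies $(*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Assume (b), and write $\Gamma=\sum n_i\Gamma_i$ with $\Gamma_i$ irreducible. Let $j_i:D_i\to Z_0$ be a resolution of the image of $\Gamma_i$ in the first factor, and lift $\Gamma_i$ to $D_i\times Z_0$. Then $\alpha=\sum n_i\,j_{i*}\Gamma_i^*\alpha$ for all $\alpha\in H^4(Z_0,\bZ)$. If $\alpha$ is transcendental, only the $D_i$ whose images are divisors contribute, and for these $\Gamma_i^*\alpha\in H^2(D_i,\bZ)$.

By \eqref{eq:motive}, the identity of $T(W)$ factors through $H^4(X,\bZ)$ by integral correspondences, since the other summands in degree $20$ consist of Hodge classes. So in both cases there are a smooth projective $D$, possibly disconnected, and correspondences inducing
\[
u_*:H^{2k}(Z,\bZ)\to H^2(D,\bZ),\qquad u'_*:H^2(D,\bZ)\to H^{2k}(Z,\bZ),
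\]
with $u'_*u_*=\id$ on $T(Z)$. For $\alpha,\beta\in T(Z)$, it follows that
\[
\alpha\cdot\beta=\int_{D\times D}\big((u')^t\circ u'\big)\cdot(u_*\alpha\otimes u_*\beta).
\]
The cycle $(u')^t\circ u'$ has dimension $2$. Write it as $\sum m_s(\varphi_s,\varphi'_s)_*[S_s]$, where the $S_s$ are smooth projective surfaces with maps $\varphi_s,\varphi'_s$ to $D$. Then $(*)$ holds with $m=1$, $S=\coprod S_s$, $g=\sum\varphi_s^*\circ u$ and $g'=\sum m_s(\varphi'_s)^*\circ u$.

Now assume (c), and put $\eta=(g')^t\circ g\in\CH^{2k}(Z\times Z)$. It acts as $m$ on $T(Z)$. Let $N\subset H^{2k}(Z,\bZ)$ be the lattice of Hodge classes. By unimodularity, $H^{2k}(Z,\bZ)/T(Z)=N^\vee$, so $\eta_*-m$ is given by an element of $\mathrm{Hom}(N^\vee,N)=N\otimes N$. By the integral Hodge conjecture, we can subtract product cycles from $\eta$ to obtain a cycle $\eta'$ acting as $m$ on all of $H^{2k}(Z,\bZ)$.

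\medskip\noindent\textbf{Case 1: $Z=W$.} The action of $\eta$ on $\CH^{12}(W_L)$ factors through $\CH^3(S_L)=0$. So $\eta'$ acts as zero on $\rCH^{12}(W_L)$, and so does $\eps=(\eta')^t\circ\eta'$. But $\eps$ is symmetric by Lemma~\ref{lem:norm}, and $\tr(\eps)/2=11m^2$ is odd. By Proposition~\ref{prop:trace}, $\eps$ acts as the identity. Hence $A_0(X_L)\cong\rCH^{12}(W_L)=0$.

\medskip\noindent\textbf{Case 2: $Z=Y$.} The cycle $g$ has dimension $3$, so $\eta$ is supported over a proper closed subset of the first factor. The class $m[\Delta_Y]-[\eta']$ has no K\"unneth component in $H^4\otimes H^4$, so it is a sum of classes of product cycles. Thus $m\Delta_Y$ has a cohomological decomposition. So does $2\Delta_Y$, because $Y$ has a unirational parametrization of degree $2$. As $m$ is odd, (b) holds. For cubic fourfolds, (b) implies (a) by \cite[Theorem 1.1]{Voi17}.
\end{proof}

\section{Associated cubic fourfolds}\label{sec:cubic}

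A smooth cubic fourfold $Y$ is \emph{associated} to $\sigma$ if there is a Hodge isometry $N_d^\perp\cong K_d^\perp(-1)$ \cite[Section 4.2]{BFFM}. Here $K_d\subset H^4(Y,\bZ)$ is a saturated lattice of Hodge classes, of rank $2$, containing the square of the hyperplane class. We fix such a cubic.

By Proposition~\ref{prop:criterion}, we must transfer condition $(*)$ between $Y$ and $W$. Since $(*)$ is a parity condition, we cannot afford to lose a factor of $2$, and for this reason we work with classes in $K$-theory. For $e\in K_0(Z\times Z')$ and $\alpha\in T(Z)$, put
\[
e_*\alpha=\pr_{2*}\big(\pr_1^*\alpha\cdot\ch(e)\big)\in H^*(Z',\bQ).
\]
Inserting $\td(Z)$ would not change this class.

\begin{proposition}\label{prop:kernel}
There are a Hodge isometry $\iota:T(Y)\to T(W)$, a class $\Psi\in K_0(Y\times W)$ and an odd integer $n$ such that $\Psi_*=n\iota$ on $T(Y)$ and $\Psi^t_*=n\iota^{-1}$ on $T(W)$.
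\end{proposition}

\subsection{A moduli space birational to $F$}
Let $\Ku(Y)\subset D^b(Y)$ be the Kuznetsov component. Its topological $K$-group $\widetilde H$, with the pairing $-\chi$, is an even unimodular lattice of signature $(4,20)$ with a Hodge structure of weight $2$. The Mukai vector identifies a primitive sublattice of $\widetilde H$ with $H^4(Y,\bZ)_{\mathrm{prim}}(-1)$ \cite[Section 2]{AT}.

We use the following facts from \cite[Theorem 29.2]{BLMNPS}. Every Hodge class in $\widetilde H$ is the class of an object. If $v$ is a Hodge class with $v^2=2$, then for a generic stability condition the moduli space $M$ of stable objects of class $v$ is a projective hyperk\"ahler fourfold of K3$^{[2]}$-type. The Mukai homomorphism is a Hodge isometry $v^\perp\cong H^2(M,\bZ)$.

\begin{lemma}\label{lem:moduli}
For a suitable $v$, the moduli space $M$ is birational to $F$ and carries a universal object $\calE\in D^b(Y\times M)$.
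\end{lemma}

\begin{proof}
Up to sign, $N_d^\perp$ is the orthogonal complement of a vector both in a lattice of discriminant $11$ and in a lattice of discriminant $3$. Its discriminant group is therefore cyclic at every prime. Its signature is $(2,19)$. By \cite[Theorem 1.14.4]{Nik}, its primitive embedding in an even unimodular lattice of signature $(4,20)$ is unique up to isometry.

Now $H^2(F,\bZ)$ is the orthogonal complement of a vector of square $2$ in such a lattice. So the embedding $N_d^\perp\cong K_d^\perp(-1)\subset\widetilde H$ extends to an isometry $H^2(F,\bZ)\cong v^\perp\subset\widetilde H$ with $v^2=2$. This isometry respects the periods, so $v$ is a Hodge class. Fourfolds of K3$^{[2]}$-type with Hodge isometric second cohomology are birational \cite[Section 9]{Mar11}, so $M$ is birational to $F$.

Let $h\in v^\perp$ correspond to $H$. Since $h$ has divisibility $2$, the Hodge class $(h+v)/2$ lies in $\widetilde H$. It pairs to $1$ with $v$. Applying $R\mathrm{Hom}$ from an object of this class to a twisted universal object gives a twisted perfect complex of rank $-1$ on $M$. Its determinant trivializes the twist.
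\end{proof}

The birational map restricts to an isomorphism $M^\circ\cong F^\circ$ between open sets whose complements have codimension at least $2$. It induces a Hodge isometry $H^2(M,\bZ)\cong H^2(F,\bZ)$, which we use as an identification from now on. Define
\[
\theta:\widetilde H\to H^2(M,\bZ),\qquad\theta(x)=c_1\big(\pr_{M*}(x^\vee\otimes\calE)\big).
\]
Up to sign, its restriction to $v^\perp$ is the Mukai homomorphism. Put $b=-\theta(v)$. For $\beta\in T(Y)$, let $\kappa_j(\beta)\in H^{2j}(M,\bQ)$ be the components of $\calE_*\beta$. Then $\kappa_0=0$, and $\kappa_1=\theta|_{T(Y)}$ is a Hodge isometry from $T(Y)$ onto the transcendental lattice of $M$ with the form $-q$.

The next lemma uses the relative Ext bundle, which Markman studied for K3 surfaces \cite{Mar20}.

\begin{lemma}\label{lem:kappa}
We have $q(b,H)\equiv2\bmod4$, and $\kappa_2(\beta)=\frac12\,b\cdot\kappa_1(\beta)$ for all $\beta\in T(Y)$.
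\end{lemma}

\begin{proof}
Write $H=\theta(h')$ with $h'\in v^\perp$. As above, $u=(h'+v)/2$ lies in $\widetilde H$, and $b=H-2\theta(u)$. Since $H$ has square $22$ and divisibility $2$, the first claim follows.

Let $\calE_1,\calE_2$ be the two pullbacks of $\calE$ to $Y\times M\times M$, and put
\[
\calV=R\pr_{M\times M*}R\mathcal{H}om(\calE_1,\calE_2)[1].
\]
For distinct $E,E'\in M$, stability and Serre duality give $\mathrm{Ext}^i(E,E')=0$ for $i\ne1$, and $\dim\mathrm{Ext}^1(E,E')=v^2=2$. So away from the diagonal, $\calV$ is a vector bundle of rank $2$. The diagonal has codimension $4$, so $c_3(\calV)=0$ in $H^6(M\times M,\bQ)$. Equivalently,
\begin{equation}\label{eq:rank two}
\ch_3(\calV)=\tfrac12c_1(\calV)\,\ch_2(\calV)-\tfrac1{12}c_1(\calV)^3.
\end{equation}
We have $c_1(\calV)=b'\otimes1+1\otimes b$ for some divisor class $b'$. Let $(\beta_i)$ and $(\beta_i^\vee)$ be dual bases of $T(Y)_\bQ$. Modulo tensor products of Hodge classes on the two factors, Grothendieck--Riemann--Roch gives
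\[
\ch(\calV)\equiv\sum_i(\kappa_1-\kappa_2+\cdots)(\beta_i)\otimes(\kappa_1+\kappa_2+\cdots)(\beta_i^\vee).
\]
Taking the components of \eqref{eq:rank two} in $\kappa_1(T(Y))\otimes H^4(M,\bQ)$, we obtain
\[
\sum_i\kappa_1(\beta_i)\otimes\kappa_2(\beta_i^\vee)=\sum_i\kappa_1(\beta_i)\otimes\tfrac12\,b\cdot\kappa_1(\beta_i^\vee).
\]
The classes $\kappa_1(\beta_i)$ are linearly independent, so the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Extend the class of $\calE|_{Y\times M^\circ}$ to a class $e\in K_0(Y\times F)$. For $\beta\in T(Y)$, we claim that
\[
e_*\beta=\kappa_1(\beta)\big(1+\tfrac12b\big)+(\text{terms of degree}\ge6).
\]
This holds on $F^\circ$ by Lemma~\ref{lem:kappa}. The error in degree $4$ is a morphism of Hodge structures from $T(Y)$ to the kernel of $H^4(F,\bQ)\to H^4(F^\circ,\bQ)$. That kernel is spanned by algebraic classes, so the error vanishes.

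Define
\[
\Psi=(\id\times f)_*(\id\times p)^*\Big(e\cdot\big([\calO_F(H)]-[\calO_F]\big)\Big)\in K_0(Y\times W).
\]
The relative tangent bundle $T_p$ has first Chern class $6f^*h_W-3p^*H$, where $h_W$ is the Pl\"ucker class of $W$. For $\alpha\in T(W)$ we have $h_W\cdot\alpha=0$, so
\[
p_*\big(f^*\alpha\cdot\td(T_p)\big)=a(\alpha)\big(1-\tfrac32H\big)+(\text{terms of degree}\ge6).
\]
Since $c_1(F)=0$, Grothendieck--Riemann--Roch and \eqref{eq:fujiki} give
\begin{align*}
\int_{Y\times W}\ch(\Psi)\cdot(\beta\otimes\alpha)
&=\int_Fe_*\beta\cdot(\exp(H)-1)\cdot\td(F)\cdot p_*\big(f^*\alpha\cdot\td(T_p)\big)\\
&=\int_F\kappa_1(\beta)\,a(\alpha)\,\big(\tfrac12bH+\tfrac12H^2-\tfrac32H^2\big)\\
&=\big(\tfrac12q(b,H)-22\big)\,q\big(\kappa_1(\beta),a(\alpha)\big).
\end{align*}
Put $\iota=a^{-1}\kappa_1$ and $n=22-\frac12q(b,H)$. The integer $n$ is odd by Lemma~\ref{lem:kappa}, and the last line equals $n\,(\iota\beta\cdot\alpha)$. The components of $\Psi_*$ and $\Psi^t_*$ are morphisms of Hodge structures, so these maps take values in $T(W)_\bQ$ and $T(Y)_\bQ$ respectively. The proposition follows.
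\end{proof}

\subsection{From $K$-theory to integral cycles}
The components of a Chern character usually have denominators. On a product with a surface, the component we need does not.

\begin{lemma}\label{lem:extract}
Let $Z$ be $W$ or $Y$, let $S$ be a smooth projective surface, and let $e\in K_0(Z\times S)$. There is a cycle $g\in\CH^{k+1}(Z\times S)$ with $g_*=e_*$ on $T(Z)$.
\end{lemma}

\begin{proof}
We have $\rCH^j(Z_L)=0$ for all $j\le k$ and all $L$, by Proposition~\ref{prop:motive}(2) for $W$ and by Lemma~\ref{lem:codim two} for $Y$.

We claim that $\CH^j(Z\times S)$ is generated by product cycles for $j\le k$. Let $R\subset Z\times S$ be a subvariety of codimension $j$, with image $R'\subset S$. Its generic fiber has codimension at most $k$ in $Z_{\bC(R')}$, so it is rationally equivalent to a cycle $u$ defined over $\bC$. Then $[R]-u\times[R']$ is rationally equivalent to a cycle supported over a proper closed subset of $R'$. The claim follows by induction on $\dim R'$.

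Filter $K_0(Z\times S)$ by codimension of support. The $j$-th graded piece is a quotient of $\CH^j(Z\times S)$. By the claim, after subtracting external products of $K$-classes from $e$, we may assume that $e$ is supported in codimension at least $k+1$. External products act as zero on $T(Z)$, so this does not change $e_*$. Now $\ch(e)$ is the class of an integral cycle $g$ of codimension $k+1$, plus terms of higher degree. The higher terms map $T(Z)$ to $H^4(S,\bQ)$, so they act as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm 2}]
Suppose $Y$ is universally $\CH_0$-trivial. By Proposition~\ref{prop:criterion}, it satisfies $(*)$ for some $S$, $g$, $g'$ and $m$. Lift $g$ and $g'$ to $K_0(Y\times S)$ using the structure sheaves of their components. The lifts act on $T(Y)$ as $g_*$ and $g'_*$.

Compose the lifts with the class $\Psi^t$ of Proposition~\ref{prop:kernel}. By Grothendieck--Riemann--Roch, the resulting classes in $K_0(W\times S)$ act on $T(W)$ as $n\,g_*\iota^{-1}$ and $n\,g'_*\iota^{-1}$. By Lemma~\ref{lem:extract}, these maps are induced by cycles in $\CH^{11}(W\times S)$. So $W$ satisfies $(*)$ with the odd integer $n^2m$, and $X$ is universally $\CH_0$-trivial by Proposition~\ref{prop:criterion}.

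For the converse, exchange the roles of $W$ and $Y$, and use $\Psi$ in place of $\Psi^t$.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[AT]{AT} N.~Addington and R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).

\bibitem[ACTP]{ACTP} A.~Auel, J.-L.~Colliot-Th\'el\`ene and R.~Parimala, \emph{Universal unramified cohomology of cubic fourfolds containing a plane}, in Brauer groups and obstruction problems, Progr. Math. 320 (2017).

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BF]{BF} V.~Benedetti and D.~Faenzi, \emph{Rationality of Peskine varieties}, arXiv:2211.16129.

\bibitem[BS]{BS} V.~Benedetti and J.~Song, \emph{Some divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

\bibitem[BFM]{BFM} M.~Bernardara, E.~Fatighenti and L.~Manivel, \emph{Nested varieties of K3 type}, arXiv:1912.03144.

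\bibitem[BlS]{BlS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BFFM]{BFFM} C.~Brooke, L.~Flapan, S.~Frei and L.~Marquand, \emph{Peskine sixfolds and Debarre--Voisin fourfolds with associated cubic fourfolds}, arXiv:2509.18339.

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[DV]{DV} O.~Debarre and C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).

\bibitem[Don]{Don} R.~Donagi, \emph{On the geometry of Grassmannians}, Duke Math. J. 44 (1977).

\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[FLV]{FLV} L.~Fu, R.~Laterveer and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, arXiv:2002.05490.

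\bibitem[Has]{Has} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. 120 (2000).

\bibitem[Jia]{Jia} Q.~Jiang, \emph{On the Chow theory of projectivizations}, arXiv:1910.06730.

\bibitem[Kah]{Kah} B.~Kahn, \emph{Applications of weight-two motivic cohomology}, Doc. Math. 1 (1996).

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Derived categories of cubic fourfolds}, in Cohomological and geometric approaches to rationality problems, Progr. Math. 282 (2010).

\bibitem[Lat19]{Lat19} R.~Laterveer, \emph{On the Chow ring of certain hypersurfaces in a Grassmannian}, arXiv:1901.04809.

\bibitem[Lat20]{Lat20} R.~Laterveer, \emph{On the Chow groups of Pl\"ucker hypersurfaces in Grassmannians}, arXiv:2012.06207.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8 (2011).

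\bibitem[Mar20]{Mar20} E.~Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).

\bibitem[Nik]{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[OG]{OG} K.~O'Grady, \emph{Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$}, Commun. Contemp. Math. 10 (2008).

\bibitem[Ohm]{Ohm} Y.~Ohmiya, \emph{Odd-degree cycles and rationality of Peskine sixfolds of discriminant 24}, arXiv:2611.18921.

\bibitem[OAI]{OAI} OpenAI, \emph{Irrational cubic fourfolds with geometric K3 categories}, preprint (2026), github.com/openai/math.

\bibitem[Voi07]{Voi07} C.~Voisin, \emph{Some aspects of the Hodge conjecture}, Jpn. J. Math. 2 (2007).

\bibitem[Voi15a]{Voi15a} C.~Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. 201 (2015).

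\bibitem[Voi15b]{Voi15b} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections, II}, arXiv:1403.3904.

\bibitem[Voi17]{Voi17} C.~Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017).

\end{thebibliography}

\end{document}
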